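# Computing without cooperation using one unlabeled polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the polygonal tile assembly model at temperature 1 with a single tile type and no glue labels. Copies of one polygon stick whenever they share a full edge and do not overlap. Earlier computationally universal systems at temperature 1 use many tile types, and the known universal system with one tile type uses cooperative binding. We show that both resources can be given up at once. There is one simple polygon, as close as we like to a regular hexagon, which simulates any Turing machine on any input from a finite seed, with polynomial overhead and with at most one possible attachment at every step. We also show that it is undecidable whether infinitely many congruent copies of a given polygon can be joined edge to edge without overlap. Both results come from a general construction that stores the state of a tile in a small displacement from a lattice, and uses earlier tiles to block every displacement that is not a state.

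## 1 Introduction

In algorithmic self-assembly, simple components attach to a growing structure according to local rules, and the structure carries out a computation. The standard model is Winfree's abstract Tile Assembly Model (aTAM) [12], whose components are squares with labeled glues. Its Turing machine simulations draw on two resources. One is a supply of *different tile types*, which hold the states and symbols. The other is *cooperation*: at temperature 2, a tile can be required to match two neighbors before it attaches.

At temperature 1 a single bond suffices for attachment, so there is no cooperation. Directed systems of square tiles cannot compute in this setting [9,10]. Computation returns once earlier tiles can block later ones in a richer geometry. This was shown for three dimensions by Cook, Fu and Schweller [2], for tiles with toothed sides by Fu et al. [6] (see also [8]), and for polyominoes by Fekete et al. [5]. Gilbert, Hendricks, Patitz and Rogers [7] introduced the polygonal TAM and proved the same for every regular polygon with at least seven sides. All of these constructions use many tile types. Geometry reads a bit, and glue labels carry the rest of the computation.

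Demaine et al. [3] removed the other resource. They built a single rotatable polygon that simulates every aTAM system. Their universal tile works at temperature 2, and the construction first eliminates every glue strong enough to hold a tile by itself. Such glues are hard to control when there is only one tile type, because every tile carries every glue. Each tile then offers every transition of the program at once.

This paper shows that neither resource is needed. We construct a polygon that is computationally universal when *any* two edges of equal length stick and *one* bond is enough. To our knowledge it is the first universal temperature-1 system with one tile type. Every tile does offer every transition, but each wrong offer leaves the new tile slightly out of place, where it collides with an older tile. The same construction gives an undecidable problem of elementary geometry: decide whether copies of a given polygon can form an infinite edge-to-edge assembly.

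Several ingredients have precedents. Teeth that encode a compatibility relation appear in [6]. Encoding states in the placement of a single tile, and passing through a hexagonal model, appear in [3]. Related encodings underlie undecidability results for tiling with few shapes [4,11]. Our undecidability proof reduces from the infinite ribbon problem of Adleman et al. [1]. The new step is to make blocking select the *state* of a tile, and not merely read a bit. Our polygons are non-convex and have very many edges. We do not settle whether non-directed systems of square tiles can compute at temperature 1.

Section 2 gives definitions. Section 3 states the main results and the general construction behind them. Sections 4 and 5 carry out that construction. Section 6 applies it to Turing machines and Section 7 to infinite assemblies.

## 2 Preliminaries

**Polygonal tiles.** We identify the plane with $\mathbb C$. A *polygon* is a closed region bounded by a simple polygonal curve with no straight angles. A *motion* is an orientation-preserving isometry, and $T_z$ is translation by $z$. A *copy* of a polygon $Q$ is a set $gQ$, where $g$ is a motion. Two copies *overlap* if their interiors meet. They *bind* if they do not overlap and an edge of one coincides with an edge of the other.

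**Tile system.** An *assembly* is a set of pairwise non-overlapping copies of $Q$ whose binding graph is connected. A copy *can attach* to an assembly if it overlaps no member and binds to at least one. A *system* $(Q,\sigma)$ grows from a finite seed assembly $\sigma$ by single attachments. This is the polygonal TAM of [7] at temperature 1, with one tile type carrying the same self-binding glue on every edge.

A system is *sequential* if at most one copy can attach to each assembly it produces. A sequential system is directed, that is, it has a unique terminal assembly.

**The hexagonal lattice.** Let $\omega=e^{i\pi/3}$, $\Lambda=\mathbb Z[\omega]$ and $U=\{1,\omega,\dots,\omega^5\}$. Points of $\Lambda$ are *cells*. Two cells are *adjacent* if their difference lies in $U$. Let $H$ be the regular hexagon of points at least as close to $0$ as to any other cell.

A *lattice motion* has the form $z\mapsto uz+\lambda$ with $u\in U$ and $\lambda\in\Lambda$. It is a *neighbor motion* if $\lambda\in U$. A neighbor motion $\gamma$ is determined by which side of $H$ meets which side of $\gamma H$.

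Two motions are *$\varepsilon$-close* if they differ by at most $\varepsilon$ on the unit disk. If $g$ is close to a lattice motion $\gamma$, we say that $gQ$ *lies in* the cell $\gamma(0)$. We only multiply boundedly many motions with bounded translation parts, so $\varepsilon$-closeness of the factors gives $O(\varepsilon)$-closeness of the products.

## 3 Rules, Ghosts, and Turing Machine Simulation

### 3.1 Main results

The first theorem says that one fixed polygon runs every program. It can be taken arbitrarily close to a regular hexagon, a shape that has no bit-reading gadget at all [7].

**Theorem 1.** *For every $\delta>0$ there is a polygon $Q$ with $(1-\delta)H\subseteq Q\subseteq(1+\delta)H$ that has the following property. From any Turing machine $M$ and input $w$ one can compute a seed $\sigma$ such that $(Q,\sigma)$ is sequential and simulates $M$ on $w$. The terminal assembly is finite if and only if $M$ halts on $w$. Simulating $t$ steps takes a number of tiles polynomial in $t$, $|M|$ and $|w|$.*

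The simulation is literal. Along one side of the assembly, the positions of the tiles display the space-time diagram of a cellular automaton that runs the machine.

The program can also be moved from the seed into the shape.

**Theorem 2.** *For every Turing machine $M$ and input $w$ there are a polygon $Q$ and a seed $\sigma$ of twelve tiles such that $(Q,\sigma)$ is sequential and simulates $M$ on $w$. Its terminal assembly is finite if and only if $M$ halts on $w$.*

The third theorem involves no seed and no order of growth.

**Theorem 3.** *It is undecidable whether a given polygon with algebraic vertex coordinates has an infinite assembly.*

All three theorems remain true if tiles may be flipped, because a mirror image of one of our polygons never binds to the original.

### 3.2 Rules

We first design computations on the lattice, where every cell can hold a state.

**Definition 4.** A *rule* $(S,r,C,B)$ consists of

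- a finite set $S$ of *states*, each with an *orientation* $r(s)\in U$;
- a set $C\subseteq S\times S\times U$ of *compatible* triples $(y,x,f)$, each with $y\ne x$;
- a set $B\subseteq C$ of *bonds*.

Both $C$ and $B$ are closed under the reversal $(y,x,f)\mapsto(x,y,-f)$.

The triple $(y,x,f)$ describes state $y$ in a cell $z$ and state $x$ in the cell $z+f$. A *pattern* is a partial map $\alpha:\Lambda\to S$ in which all adjacent pairs are compatible. A *legal move* fills an empty cell so that the result is a pattern and the new state forms a bond with some neighbor.

To each state we assign a motion $p_s$ close to the rotation $z\mapsto r(s)z$. State $s$ in cell $z$ is represented by the copy
$$\tau(z,s)=T_z\,p_s\,Q .$$
We call such copies *genuine*. The relative position of two adjacent genuine copies is
$$m(y,x,f)=p_y^{-1}\,T_f\,p_x .$$
Reversing a triple inverts this motion.

### 3.3 Ghosts and guards

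The polygon $Q$ will bind to $gQ$ exactly when $g\in m(B)$. A tile has no way to hide the bonds meant for other states. So for every bond $(u,v,d)$, the copy $\tau(z,s)$ *offers* the copy
$$T_z\,p_s\,m(u,v,d)\,Q,\qquad\text{which lies in the cell } z+r(s)r(u)^{-1}d .$$
If $s=u$, this is the genuine copy $\tau(z+d,v)$. If $s\ne u$, we call it a *ghost*. The next theorem says that a single bystander is enough to stop every ghost.

**Theorem 5.** *Let $(S,r,C,B)$ be a rule and let $0<\delta<10^{-3}$. There are a polygon $Q$ and distinct motions $p_s$, each $\delta$-close to rotation by $r(s)$, with the following properties.*

1. *$(1-\delta)H\subseteq Q\subseteq(1+\delta)H$, and $Q$ has no rotational symmetry.*
2. *A copy $gQ$ binds to $Q$ if and only if $g\in m(B)$. No mirror image of $Q$ binds to $Q$.*
3. *For $f\in U$, the copies $\tau(z,y)$ and $\tau(z+f,x)$ overlap if and only if $(y,x,f)\notin C$. They bind if and only if $(y,x,f)\in B$.*
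4. *Suppose $\tau(z,s)$ offers a ghost in the cell $z'$. Then the ghost overlaps $\tau(z'',t)$ whenever $z''$ is adjacent to both $z$ and $z'$ and $t\ne s$.*

*Such a polygon and motions, with algebraic coordinates, can be computed from the rule and a rational $\delta$.*

By property 1, genuine copies and ghosts that lie in the same cell overlap, and those in distinct non-adjacent cells are disjoint.

Let $\Sigma=\{r(u)^{-1}d:(u,v,d)\in B\}$. The *ports* of a cell $z$ in state $s$ are the cells $z+r(s)\Sigma$. A pattern is *guarded* if, for every filled cell $z$ and every empty port $z'$ of $z$, some filled cell is adjacent to both $z$ and $z'$.

**Corollary 6.** *Let $\alpha$ be a guarded pattern connected by bonds. Then the copies $\tau(z,\alpha(z))$ form an assembly, and the copies that can attach to it are exactly the $\tau(z',v)$ for which putting $v$ in $z'$ is a legal move.*

*Proof.* The copies form an assembly by properties 1 and 3. By property 2, a copy that can attach is offered by some $\tau(z,s)$ in the assembly.

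Suppose it is a ghost. It lies in a port $z'$ of $z$. If $z'$ is filled, the ghost overlaps the tile there. Otherwise some filled cell $z''$ is adjacent to $z$ and $z'$. Its state differs from $s$, because adjacent states in a pattern are distinct. So the ghost overlaps that tile by property 4.

Hence only genuine copies attach. By properties 1 and 3, they do so exactly at legal moves. ∎

## 4 Placing Tiles off the Lattice

We need a ghost, as seen from a neighboring tile, to look different from every compatible neighbor. Small translations alone do not achieve this in general, because translations commute. Small generic motions do.

**Lemma 7.** *The motions $p_s$ can be chosen distinct, and arbitrarily close to the rotations by $r(s)$, so that the following hold for every $(y,x,f)\in C$.*

(a) *If $(y',x',f')\in S\times S\times U$ and $m(y',x',f')=m(y,x,f)$, then $(y',x',f')=(y,x,f)$.*

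(b) *If $(u,v,d)\in B$, $e\in U$, and $s,t$ are states with $s\ne u$ and $s\ne t$, then*
$$p_t^{-1}\,T_{-e}\,p_s\,m(u,v,d)\ne m(y,x,f).$$

*Proof.* The tuples $(p_s)_{s\in S}$ form a connected real-analytic manifold. We must avoid finitely many analytic equations. The solution set of each is closed and nowhere dense unless the equation holds identically. So it suffices to show that none is an identity. Write $\theta_s$ for the rotation angle of $p_s$.

For (a), an identity gives $\theta_{x'}-\theta_{y'}\equiv\theta_x-\theta_y$. Since $x\ne y$, this forces $x'=x$ and $y'=y$. Then $f'=f$.

For (b), an identity gives $\theta_s+\theta_v+\theta_y\equiv\theta_u+\theta_t+\theta_x$. Thus $\{s,v,y\}=\{u,t,x\}$ as multisets. Since $s\ne u,t$, we have $x=s$. Since $v\ne u$, we then have $v=t$ and $y=u$. The identity becomes
$$p_t^{-1}T_{-e}\,p_s\,p_u^{-1}T_d\,p_t=p_u^{-1}T_f\,p_s ,$$
where $s,t,u$ are distinct. Set $p_s$ and $p_u$ equal to the identity. We obtain $e^{-i\theta_t}(d-e)=f$ for all $\theta_t$. This is impossible because $f\neq0$. ∎

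## 5 Construction of the Polygon

We build the shape in two stages. First we attach thin needles to a hexagon, to decide which of finitely many relative positions cause an overlap. Then we serrate the boundary, so that only the intended edges can bind.

### 5.1 Needles

A *smooth disk* is a compact region bounded by a smooth simple closed curve.

**Lemma 8.** *For every $N$ and every $\delta>0$ there is an $\varepsilon>0$ with the following property. Let $G_{\rm bind}\subseteq G_{\rm free}$ and $G_{\rm block}$ be sets of motions, each closed under inverses, with at most $N$ motions in total. Suppose that*

- *each of these motions is $\varepsilon$-close to a neighbor motion;*
- *$G_{\rm free}$ and $G_{\rm block}$ are disjoint;*
- *no member of $G_{\rm bind}$ is its own inverse.*

*Then there is a smooth disk $D$ with $(1-\delta)H\subseteq D\subseteq(1+\delta)H$ such that*

- *the interiors of $D$ and $gD$ meet for $g\in G_{\rm block}$;*
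- *$D\cap gD=\emptyset$ for $g\in G_{\rm free}\setminus G_{\rm bind}$;*
- *$D\cap gD$ is a line segment for $g\in G_{\rm bind}$, and these segments are pairwise disjoint.*

*Proof.* Choose $\kappa$ much smaller than $\delta$ and $1/N$. Then choose $\varepsilon$ much smaller than $\kappa$. The *core* is $K=(1-\kappa)H$.

Give each side of $H$ a coordinate, the signed distance from its midpoint measured counterclockwise. Two hexagons that share a side assign opposite coordinates to each point of it. Let $\ell$ be the side length.

*Placing the needles.* Let $g_1,\dots,g_n$ contain one member of each pair $\{g,g^{-1}\}$ in $G_{\rm bind}\cup G_{\rm block}$. Let $\gamma_j$ be the neighbor motion close to $g_j$. On the side shared by $H$ and $\gamma_jH$, choose a point $x_j$ whose coordinate is within $\kappa$ of $\xi_j=j\ell/(4N)$. Choose also a unit vector $w_j$ within $30^\circ$ of the outward normal of that side. We impose one more condition on each of these choices below.

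Let $\nu_j$ be the segment from $x_j$ to $K$ in direction $-w_j$. Let $\nu_j'$ be the image under $g_j^{-1}$ of the segment from $x_j$ to $g_jK$ in direction $w_j$. These $2n$ *needles* are attached to $K$, have length $O(\kappa)$, and extend at most $O(\varepsilon)$ beyond $H$. The needle $\nu_j$ lies within $O(\kappa)$ of the point with coordinate $\xi_j$ on its side. The needle $\nu'_j$ lies within $O(\kappa)$ of the point with coordinate $-\xi_j$ on its side. In particular the needles are pairwise disjoint and far from the corners of $H$.

Let $X$ be the union of $K$ and the needles. By construction $x_j\in X\cap g_jX$.

*Avoiding other contacts.* Let $g\in G_{\rm free}$. Since $\varepsilon\ll\kappa$, the core of each of $X$ and $gX$ misses the other set entirely. Two needles can meet only if both lie at the shared side and have opposite coordinates. So either $\nu_j$ meets $g\nu'_j$ for some $j$ and $g$ is close to $\gamma_j$, or the same holds for $g^{-1}$. Since $G_{\rm free}$ is closed under inverses, it is enough to arrange that
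$$\nu_j\cap g\nu'_j=\emptyset\quad\text{for all } g\in G_{\rm free} \text{ close to }\gamma_j\text{ with } g\ne g_j. \tag{1}$$

For such a $g$, the motion $h=gg_j^{-1}$ is not the identity, and its rotation angle $\eta$ is $O(\varepsilon)$. It has at most one fixed point. Choose $x_j$ so that $a=h(x_j)-x_j\ne0$ for each of the at most $N$ motions $h$. Now
$$\nu_j\subseteq\{x_j-t w_j:t\ge0\},\qquad g\nu_j'\subseteq\{x_j+a+t'e^{i\eta}w_j:t'\ge0\}.$$
If these sets meet, then $-a=tw_j+t'e^{i\eta}w_j$. So $w_j$ makes an angle of at most $|\eta|$ with $-a$. This excludes directions of total measure $O(N\varepsilon)$, and we choose $w_j$ outside them. Thus (1) holds.

It follows that $X\cap gX=\emptyset$ for $g\in G_{\rm free}\setminus G_{\rm bind}$. For $g_j\in G_{\rm bind}$ we get $X\cap g_jX=\{x_j\}$, using $g_j^{-1}\ne g_j$. At that point two collinear needles meet tip to tip.

*Thickening.* Let $D$ be a smooth disk that contains $X$ and lies in a very small neighborhood of it. We take $X$ in the interior of $D$, except at the tips of $\nu_j$ and $\nu'_j$ for $g_j\in G_{\rm bind}$. Near each such tip, $D$ stays on the needle's side of the line through the tip perpendicular to the needle. It meets that line in a short segment centered at the tip, of the same length at all tips.

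If $g_j\in G_{\rm block}$, then $x_j$ is interior to both $D$ and $g_jD$. If $g_j\in G_{\rm bind}$, the two flat tips coincide. By compactness, a small enough neighborhood creates no other intersection for motions in $G_{\rm free}$. ∎

### 5.2 Removing the glues

Any edge of a polygon can be matched with itself by a half-turn about its midpoint. An irregular saw makes all of these half-turns overlap.

**Lemma 9.** *Let $D$ be a smooth disk and $g_1,\dots,g_n$ motions. Suppose each $I_j=D\cap g_jD$ is a line segment, and the $2n$ segments $I_j$ and $I'_j=g_j^{-1}I_j$ are pairwise disjoint. Then there are polygons $Q$, differing from $D$ only in an arbitrarily small neighborhood of $\partial D$, such that*

- *$gQ$ binds to $Q$ if and only if $g\in\{g_1^{\pm1},\dots,g_n^{\pm1}\}$;*
- *no mirror image of $Q$ binds to $Q$;*
- *$Q$ has no rotational symmetry.*

*Proof.* Fix a large constant $L$, and then a very small unit of length $\lambda$.

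*The saw.* Mark an even number of points $q_i$ in order around $\partial D$. Let the arc from $q_i$ to $q_{i+1}$ have length $a_i\lambda$, where
$$1\le a_i\le2,\qquad |a_{i+1}-a_{i-1}|\ge\tfrac1{10}. \tag{2}$$
The vertex $v_i$ of $Q$ is obtained by moving $q_i$ along the inward normal by $d_i\lambda$. Outside the windows defined next, the depths $d_i$ alternate between $1$, giving *peaks*, and $2$, giving *valleys*. This part of the saw lies in the interior of $D$.

*The windows.* In the middle of $I_j$, select $2L+2$ consecutive marked points. Call the middle two *central*. Use the images of the selected points under $g_j^{-1}$ as consecutive marked points on $I'_j$. They form a *window*.

Suppose a selected point on $I_j$ has depth $d$ and is $k$ steps from the nearer central point, so $0\le k\le L$. Give its image the depth $-d+3k/L$. At both ends of the window this depth is $3-d$, so the window joins the ordinary saw. Peaks on $I_j$ correspond to valleys in the window, and valleys to peaks.

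All of these requirements can be met together. Condition (2) is invariant under reversal. It holds if we repeat the gaps $1.2,\,1.5,\,1.8$ cyclically, reverse the cyclic order where needed by repeating a term, and vary each gap by at most $0.1$. Hence each remaining arc, being much longer than $\lambda$, can be filled with a number of points of either parity.

For small $\lambda$ the result is a simple polygon. Above the selected points of $I_j$, the boundaries of $Q$ and $g_jQ$ are separated by $3k\lambda/L$. Beyond them, each polygon lies in the interior of its own disk, except at other windows, which are at positive distance from the other disk. So $Q\cap g_jQ$ is exactly the edge joining the two central vertices.

*Half-turns overlap.* Rescale by $1/\lambda$. Any bounded number of consecutive edges is then within $o(1)+O(1/L)$ of a straight saw, whose peaks have height $0$, whose valleys have height $-1$, and whose interior lies below. Consider this straight saw, with $v_i$ at abscissa $x_i$, and apply the half-turn about the midpoint of $v_iv_{i+1}$. By symmetry, assume $v_i$ is the peak.

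The peak $v_{i+2}$ is sent to the point of height $-1$ and abscissa $x_i-a_{i+1}$. The nearby valleys have abscissas $x_i+a_i$, then $x_i-a_{i-1}$, and then at most $x_i-3$. By (2), the image is at horizontal distance at least $1/10$ from every valley. All slopes are at least $1/2$ in absolute value, so the image lies at least $1/20$ below the saw.

This margin survives for large $L$ and small $\lambda$. So the half-turned copy has a vertex in the interior of $Q$, and the two copies overlap.

*Distinct lengths.* Perturb the vertices slightly, keeping the central vertices matched under the $g_j$. All the properties above persist. For a generic perturbation, two different edges have the same length only if they are the central edges of some $I_j$ and $I'_j$. In particular some edge has a unique length, so $Q$ has no rotational symmetry.

Suppose $gQ$ binds to $Q$. Then $g$ carries an edge $e'$ onto an edge $e$ of the same length, with the interiors on opposite sides. The pair $(e',e)$ determines $g$. If $e'=e$, then $g$ is the half-turn, which causes an overlap. Otherwise $g=g_j^{\pm1}$ for some $j$.

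Finally, each of these motions puts the valley of $e'$ on the peak of $e$. An orientation-reversing isometry that matches the same two edges, with the interiors on opposite sides, therefore puts valley on valley. Both interior angles there exceed $\pi$, so the two polygons overlap. ∎

### 5.3 Proof of Theorem 5

Put $G_{\rm bind}=m(B)$ and $G_{\rm free}=m(C)$. Let $G_{\rm block}$ consist of the following motions and their inverses:

- all $m(y,x,f)$ with $f\in U$ and $(y,x,f)\notin C$;
- all $p_t^{-1}T_{-e}\,p_s\,m(u,v,d)$ with $(u,v,d)\in B$, $s\ne u$, $s\ne t$ and $e\in U$, for which $e$ is adjacent to $r(s)r(u)^{-1}d$.

A motion of the second kind is the position of a ghost offered by $\tau(z,s)$, relative to $\tau(z+e,t)$.

The number $N$ of these motions is bounded in terms of $|S|$. Take $\varepsilon$ from Lemma 8 for $N$ and $\delta/2$. Choose the $p_s$ by Lemma 7, so close to their rotations that all these motions are $\varepsilon$-close to neighbor motions.

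By Lemma 7, $G_{\rm block}$ is disjoint from $G_{\rm free}$. By Lemma 7(a), $m(y,x,f)\ne m(x,y,-f)$ for every bond, so no member of $G_{\rm bind}$ is its own inverse. Lemma 8 now gives a smooth disk $D$. Apply Lemma 9 to $D$, with one representative of each inverse pair in $G_{\rm bind}$.

If $Q$ is close enough to $D$, then property 1 holds, motions in $G_{\rm block}$ cause overlaps, and motions in $G_{\rm free}\setminus G_{\rm bind}$ give disjoint copies. Property 2 is Lemma 9. Properties 3 and 4 follow from the choice of the three sets and Lemma 7(a).

For a fixed number of vertices, all the required properties form a first-order statement over the reals about the vertices and the $p_s$. We try each number of vertices in turn, using the decision procedure for real closed fields. The search ends, and it returns a solution with algebraic coordinates. ∎

## 6 Turing Machine Simulation

We grow a spiral in which each turn leans on the previous one. The previous turn supplies both the input to the computation and the guards.

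### 6.1 One-way cellular automata

Let $A$ be a finite alphabet with a blank $0$ and a halting symbol. Let $F:A^2\to A$ satisfy $F(0,0)=0$. Given a nonempty word $w$ without the halting symbol, let $x^0$ hold $w$ in positions $1,\dots,|w|$ and blanks elsewhere. Define
$$x^{t+1}_i=F(x^t_{i-1},x^t_i).$$
Then $x^t$ is blank outside positions $1,\dots,|w|+t$.

It is standard that such automata simulate Turing machines. A Turing machine is a cellular automaton with a radius-one rule $f$, a blank $\square$, and a symbol that appears exactly when the machine halts. Add all pairs of symbols to the alphabet, and identify both $\square$ and $(\square,\square)$ with $0$. Put $F(a,b)=(a,b)$ for original symbols $a,b$, and $F((a,b),(b,c))=f(a,b,c)$. Two steps of $F$ perform one step of $f$, shifted by one position.

### 6.2 The spiral

For $k\ge2$, *ring $k$* consists of the $6k$ cells
$$c(k,j,i)=k\omega^j+i\omega^{j+2},\qquad 0\le j<6,\quad 0\le i<k .$$
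The spiral traverses ring $k$ counterclockwise from $c(k,0,1)$ to $c(k,0,0)$, and then steps to the adjacent cell $c(k+1,0,1)$.

The *heading* of a cell is the step to its successor. It is $\omega^{j+2}$ for $c(k,j,i)$, except that $c(k,0,0)$ has heading $\omega$. The *turning* cells are $c(k,0,1)$ and the $c(k,j,0)$ with $j\ne0$. At these cells the heading is $\omega$ times that of the predecessor. All other cells are *straight* and keep the heading of the predecessor.

Direct substitution, using $1+\omega^2=\omega$, gives the following.

**Observation 10.** *Let $z$ be a cell of ring $k\ge3$ with heading $r$.*

- *If $z$ is straight, its earlier neighbors are its predecessor $z-r$ and the cells $z+r\omega$ and $z+r\omega^2$. The cell $z+r\omega^2$ has heading $r$.*
- *If $z$ is turning, its earlier neighbors are its predecessor $z+r\omega^2$ and the cell $z+r\omega$. The cell $z+r\omega$ has heading $r$.*

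*All of these neighbors lie in ring $k-1$ or ring $k$.*

We call the neighbor with heading $r$ singled out here the *pivot* of $z$. In both cases, if the predecessor of $z$ is $y$ and has heading $r'$, the pivot is $y+r'\omega$.

### 6.3 The rule

Let $\chi:\Lambda\to\mathbb Z_3$ be the additive map with $\chi(1)=1$ and $\chi(\omega)=-1$. It is nonzero on $U$. A state records

- a heading $r$, which is also its orientation;
- a *kind*, straight or turning;
- a *color* in $\mathbb Z_3$;
- a *role*, one of first, inner, last or new.

A state with one of the first three roles is a *seed state* and also records a *value* in $A$. A new state records a pair $(a,b)\in A^2$ and has value $F(a,b)$. A new turning state must have $(a,b)=(0,0)$.

A new state with heading $r$ makes the following *demands* on those of its neighbors that are present. Seed states make none.

- If it is turning, the neighbor in direction $r\omega$ has heading $r$.
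- If it is straight, the neighbor in direction $r\omega^2$ has heading $r$ and value $a$, and the neighbor in direction $r\omega$ has value $b$.

The triple $(y,x,f)$ is compatible if the color of $x$ exceeds that of $y$ by $\chi(f)$, and each state meets the demands of the other. The colors ensure $y\ne x$.

A compatible triple $(y,x,r(y))$ is a *forward bond* if all of the following hold:

- $x$ is straight with $r(x)=r(y)$, or $x$ is turning with $r(x)=\omega\, r(y)$;
- the roles of $y$ and $x$ are (first, inner), (inner, inner), (inner, last), (last, new) or (new, new);
- the value of $y$ is not the halting symbol.

The bonds are the forward bonds and their reversals. Hence $\Sigma\subseteq\{1,\omega^2,\omega^3\}$.

The seed for $w$ is ring $k_0=|w|+1$. Each cell $z$ of this ring gets its true heading and kind, and the color $\chi(z)$. The roles are first, inner, …, inner, last in spiral order. The cells $c(k_0,1,1),\dots,c(k_0,1,|w|)$ hold the letters of $w$, and all other values are $0$. This is a pattern connected by bonds.

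**Lemma 11.** *Every pattern reached from the seed by legal moves is guarded and fills an initial segment of the spiral from ring $k_0$ onward, with true headings and kinds. It has no legal move if its latest cell has the halting value, and exactly one otherwise.*

*Proof.* Consider a pattern on such a segment, with true headings and kinds and with colors $\chi$.

We first check that it is guarded. Let $z$ be a filled cell with heading $r$. The cells $z+r\omega^2$ and $z+r\omega^3$ are adjacent to each other and to $z$, and one of them is filled. Indeed, one of them is the predecessor of $z$, unless $z$ is the first seed cell, in which case $z+r\omega^3$ is the last seed cell.

The cell $z+r$ is filled unless $z$ is the latest cell. In that case $z+r\omega$ is filled, and it is adjacent to both $z$ and $z+r$. For a new cell this is Observation 10. For the last seed cell, $z+r\omega$ is the first seed cell.

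Next we find the legal moves. Reversed bonds from a cell lead only to its predecessor, and the first seed cell has none. Forward bonds lead only to successors. So a legal move must fill the successor $z'$ of the latest cell, and none exists if the latest value is halting.

Otherwise, the role and color of the state at $z'$ are forced. Whichever kind it has, it demands that its heading equal that of the pivot of $z'$. By Observation 10, this forces the true heading and kind. If $z'$ is straight, its two earlier neighbors other than the predecessor force $a$ and $b$. So at most one state is possible.

This state does give a legal move. Its own demands are met, and the demands of the existing states concern only cells earlier than themselves. The lemma follows by induction. ∎

### 6.4 Proofs of Theorems 1 and 2

Write $z_{k,i}=k\omega-i$ for $0\le i\le k$. These cells form the top side of ring $k$. The two end cells are turning and have value $0$. For $0<i<k$, the cell $z_{k,i}$ is straight with heading $\omega^3$. It reads $a$ from $z_{k-1,i-1}$ and $b$ from $z_{k-1,i}$. By induction, the value of $z_{k,i}$ is $x^{k-k_0}_i$. Every cell off the top side has value $0$, since it is turning or reads only blanks.

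Apply Theorem 5 to this rule. The polygon $Q$ depends on $F$ but not on $w$. By Lemma 11 and Corollary 6, the system grown from the seed for $w$ is sequential, and it builds exactly this spiral. The position of each tile determines its state, so the top sides display the space-time diagram of $F$. Growth stops if and only if the halting symbol appears. The first $t$ steps of $F$ use $O((|w|+t)^2)$ tiles.

For Theorem 1, take $F$ to simulate a universal Turing machine with polynomial overhead.

For Theorem 2, take $F$ to simulate a machine that starts on one tape cell, writes the given input, and runs $M$. The initial word has length one, so the seed is ring $2$, which has twelve cells. ∎

## 7 Infinite Assemblies

Let $W$ be a finite set of unit squares with labeled sides, which may be translated but not rotated. A *ribbon* is a sequence of tiles from $W$ at distinct positions of $\mathbb Z^2$, in which consecutive tiles are adjacent and their abutting labels match. We use the following result.

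**Theorem 12** (Adleman, Kari, Kari, Reishus and Sosík [1]). *It is undecidable whether a given set $W$ has an infinite ribbon.*

By compactness, $W$ has an infinite ribbon if and only if it has arbitrarily long finite ones.

Without a seed, nothing provides guards in advance. We therefore use a path that guards itself after a few steps.

### 7.1 Strips

A *strip* is a sequence of unit triangles of $\Lambda$, each entered through one edge, its *base*, and left through a different edge into the next triangle. The vertex opposite the base is the *apex*. Describe a triangle of the strip by its apex $z$ and the orientation $r\in U$ for which the base is $\{z+r\omega^4,\;z+r\omega^5\}$. The next triangle is obtained by one of two moves:
$$\mathsf R:(z,r)\mapsto(z+r,\;\omega^{-1}r),\qquad \mathsf L:(z,r)\mapsto(z-r,\;\omega r).$$

We use three facts about these moves.

- **(S1)** The new base consists of $z$ and one vertex of the old base. The new apex is adjacent to both.
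- **(S2)** If two consecutive moves differ, the base of the third triangle consists of the two previous apexes.
- **(S3)** Six equal moves return to the starting triangle, with the same apex.

### 7.2 The rule

Identify the four directions of $\mathbb Z^2$ with $\pm1$ and $\pm\omega$. To the position $(i,j)$ assign the *block*
$$2i+2j\omega+\{0,\,1,\,\omega,\,1+\omega\}.$$
The blocks partition $\Lambda$. Each block is the vertex set of a rhombus made of two unit triangles. The rhombi of adjacent positions are joined by one *connecting* rhombus.

Let $e$ and $e'\ne-e$ be directions. The *passage* $(e,e')$ through a block is the following strip. It crosses the connecting rhombus into the block in direction $e$. It then crosses one or both triangles of the block's own rhombus, and leaves in direction $e'$. Its apexes are three or four distinct cells of the block. Passages along a path in $\mathbb Z^2$ concatenate to a strip.

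A state is a tuple $(t,e,e',n,\beta)$. Here $t\in W$, the index $n$ selects a triangle of the passage $(e,e')$, and $\beta\in\{\omega^4,\omega^5\}$. The orientation of the state is that of the triangle. The component $\beta$ records which base vertex is the previous apex.

Every triple with two distinct states is compatible. There is a *forward bond* from $y$ to $x$ in two cases:

- $x$ is the next triangle of the same passage, with the same $t$;
- $y$ is the last triangle for $(t,e,e')$, and $x$ is the first triangle for some $(t',e',e'')$, where $t'$ matches $t$ in direction $e'$.

The direction $d$ of the bond is the difference of the two apexes, and we require $-d=r(x)\beta(x)$. The bonds are the forward bonds and their reversals. Each forward bond performs one of the moves $\mathsf L$ and $\mathsf R$.

Let $Q$ be the polygon computed by Theorem 5 for this rule, with $\delta$ a sufficiently small absolute constant. Theorem 3 follows from Theorem 12 and the next lemma.

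**Lemma 13.** *The polygon $Q$ has an infinite assembly if and only if $W$ has an infinite ribbon.*

*Proof.* Suppose $W$ has an infinite ribbon. Label the apexes of its passages with their states. The apexes are distinct, because the ribbon visits each block at most once. A state determines its cell modulo $2\Lambda$, so adjacent cells receive different states. We obtain an infinite pattern connected by bonds, and its genuine copies form an infinite assembly.

Conversely, suppose $Q$ has an infinite assembly. Each copy binds to finitely many others, so the binding graph contains an infinite simple path. By property 2 of Theorem 5, each step of the path uses a forward bond or a reversed one. Any two bound copies can be made genuine by applying one motion to the whole assembly.

*No copy has two predecessors.* Suppose distinct copies $Q'$ and $Q''$ both have forward bonds to a third. Normalize so that the third copy is $\tau(0,v)$ and $Q'$ is genuine, in the cell $r(v)\beta(v)$. Then $Q''$ is offered by $\tau(0,v)$ through the reversal of a forward bond ending in some state $v'$. It lies in the cell $r(v)\beta(v')$.

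If $\beta(v')=\beta(v)$, then $Q'$ and $Q''$ lie in the same cell and overlap. Otherwise $v'\ne v$, so $Q''$ is a ghost. The cell of $Q'$ is then adjacent both to $0$ and to the cell of $Q''$, and the state of $Q'$ differs from $v$. So the two copies overlap by property 4. Both cases are impossible.

Thus a forward step of the path is never followed by a reversed one. Reading the path backward if necessary, we obtain arbitrarily long chains $Q_0,Q_1,\dots$ of distinct copies in which every step is forward.

*A chain soon becomes genuine.* The first six steps cannot all perform the same move. Otherwise, by (S3), the relative position of $Q_0$ and $Q_6$ would be $O(\delta)$-close to the identity, and they would overlap. So for some $k\le5$, the steps into and out of $Q_k$ perform different moves.

Normalize so that $Q_{k-1}$ and $Q_k$ are genuine. By (S2), the cell of $Q_{k+1}$ is adjacent to both of their cells. By property 4, $Q_{k+1}$ is not a ghost. So it is genuine, and the two cells of its base hold $Q_{k-1}$ and $Q_k$.

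Now suppose $Q_n$ is genuine and both cells of its base hold genuine copies from the chain. By (S1), the cell of $Q_{n+1}$ is adjacent to one of these base cells. The state in that base cell differs from the state of $Q_n$, by property 3. So property 4 shows that $Q_{n+1}$ is genuine. By (S1) again, both cells of its base hold genuine copies from the chain. By induction, the whole chain from $Q_{k-1}$ onward is genuine.

*Reading off a ribbon.* This part of the chain follows forward bonds through distinct cells. After a translation, it therefore traces consecutive passages through adjacent blocks, labeled by matching tiles of $W$. Each complete passage uses at least three of the four cells of its block. So no block contains two complete passages, and the complete passages form a ribbon.

The length of this ribbon tends to infinity with the length of the chain. Hence $W$ has arbitrarily long ribbons, and so it has an infinite one. ∎
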